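\documentclass[12pt]{article}
\usepackage{enumerate,amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prob}[lem]{Problem}
\newtheorem{prop}[lem]{Proposition}

\def\Z{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\I{\mathcal{I}}
\def\G{\Gamma}
\def\D{\Delta}
\def\La{\Lambda}
\def\Om{\Omega}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\newcommand{\sg}[1]{\langle #1\rangle}

\begin{document}
\title{Existence of small hyperbolic manifolds\\ with a given isometry group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The isometry group of a closed hyperbolic manifold is finite, and it is known that every finite group $G$ occurs in every dimension $n\ge2$. Let $f(n,G)$ be the least volume of a closed hyperbolic $n$-manifold whose full isometry group is isomorphic to $G$. In this paper, we prove that for each $n$ the number $f(n,G)$ lies between two positive constant multiples of $|G|\,d(G)$, where $d(G)$ is the least number of generators of $G$. This answers a question raised by Belolipetsky and Lubotzky in 2005. The manifolds can be taken to be arithmetic, and in dimension three they can be taken to cover any given closed hyperbolic $3$-manifold.
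\end{abstract}

\section{Introduction}

Throughout, manifolds are connected and have dimension $n\ge2$. A {\em hyperbolic manifold} is a complete Riemannian manifold of constant curvature $-1$. We write $\Isom(X)$ for the group of all isometries of $X$, including those that reverse orientation. For a finite group $G$, let $d(G)$ be the least size of a non-empty generating set, and put
$$
f(n,G)=\inf\{\vol(X): X\text{ is a closed hyperbolic $n$-manifold},\ \Isom(X)\cong G\}.
$$

It is not obvious that such an $X$ exists. This was proved for $n=2$ by Greenberg~\cite{Gr} and for $n=3$ by Kojima~\cite{Ko}. Long and Reid~\cite{LR} studied the trivial group in higher dimensions, and Belolipetsky and Lubotzky~\cite{BL} settled the general case: for all $n$ and $G$ there are infinitely many such manifolds. They found them among the covers of a specially chosen non-arithmetic manifold, by counting subgroups. They also raised the question of how small the volume can be (see also the introduction of~\cite{KS}).

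\begin{prob}\label{P}
{\rm(\cite{BL})} For fixed $n$, determine how $f(n,G)$ grows with $G$.
\end{prob}

Polynomial bounds have been obtained in dimension three by Frigerio and Martelli, and for non-compact manifolds of dimension four by Kolpakov and Slavich.

\begin{prop}
{\rm(\cite{FM,KS})} There is a constant $C$ such that, for every finite group $G$, we have $f(3,G)\le C|G|^9$, and $G$ is the isometry group of a non-compact hyperbolic $4$-manifold of volume at most $C|G|\,d(G)^2$.
\end{prop}

We know of no earlier polynomial bound for closed manifolds of dimension $n\ge4$. Our first theorem gives the order of magnitude of $f(n,G)$ in every dimension, and so solves Problem~\ref{P}.

\begin{thm}\label{T1}
For every $n\ge2$ there are constants $c_n,C_n>0$ such that
$$
c_n\,|G|\,d(G)\le f(n,G)\le C_n\,|G|\,d(G)
$$
for every finite group $G$. The upper bound is achieved by orientable arithmetic manifolds.
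\end{thm}

In particular, $f(n,G)=O(|G|\log|G|)$ for $G\neq1$, and this is sharp for elementary abelian $2$-groups. For groups with a bounded number of generators, $f(n,G)$ has the same order as $|G|$.

The lower bound follows quickly from a theorem of Gelander~\cite{Ge}. The upper bound comes from a result on covers. A group is {\em virtually compact special} if it has a subgroup of finite index which is the fundamental group of a compact special cube complex in the sense of Haglund and Wise~\cite{HW}.

\begin{thm}\label{T2}
Let $Y$ be a closed hyperbolic manifold whose fundamental group is virtually compact special; for instance, any closed hyperbolic $3$-manifold. Then there are positive integers $a$ and $q$ for which the following hold.
\begin{enumerate}[\rm(i)]
\item For every finite group $G$ and every integer $m\ge d(G)$, the manifold $Y$ has a cover $X$ of degree $a(qm+1)|G|$ with $\Isom(X)\cong G$.
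\item For every countable group $G$, the manifold $Y$ has a cover $X$ with $\Isom(X)\cong G$.
\end{enumerate}
In both cases $X$ is orientable, and $\Isom(X)$ acts freely and preserves orientation.
\end{thm}

Thus every closed hyperbolic $3$-manifold has a finite cover with no non-trivial isometry. Part~(ii) shows that every countable group is the isometry group of a hyperbolic $n$-manifold for every $n\ge2$; for $n=2$ and $n=3$ this was proved in~\cite{Al} and~\cite{FM}.

The main idea is taken from the work of Feng, Kov\'acs, Wang and Yang~\cite{FKWY} on Haar graphs. They start from an explicit graph with a semiregular group of automorphisms and list the short cycles near one vertex. These cycles restrict the possible automorphisms locally, and translation along generators then shows that the given group is the whole automorphism group. We apply this to a Schreier graph of a free quotient of a lattice. The group $G$ acts on our graph semiregularly with $O(d(G))$ orbits, and the only short cycles are loops at the vertices of one orbit. A finite list of cycle tests, which does not depend on $G$, then excludes every unwanted isometry. This replaces the counting in~\cite{BL}, and it is the reason for the sharp bound.

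Several other ideas are borrowed. The use of a free quotient, and the observation that its centralizer is the main obstacle, come from~\cite{BL}. Decorated Schreier graphs were used to distinguish hyperbolic manifolds by Gelander and Levit~\cite{GL}. Harmonic forms were used to prove discreteness of commensurators by Koberda and Mj~\cite{KM}. Our use of Dehn filling to separate conjugates of an element is close to Wise's work on omnipotence~\cite{W}.

Our proof needs both compactness and specialness, and it leaves the following problem open.

\begin{prob}
Does Theorem~\ref{T2} hold for every hyperbolic manifold $Y$ of finite volume?
\end{prob}

Section~2 fixes notation and states the results that we quote. The Schreier graphs are constructed in Section~3, and the two theorems are proved in Section~4.

\section{Preliminaries}

Let $\I=\Isom(\HH^n)$. A {\em lattice} will always mean a discrete cocompact subgroup of $\I$. Lattices are word hyperbolic. If $B\le\I$ is discrete and torsion-free, then
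\begin{equation}\label{E1}
\Isom(B\backslash\HH^n)\cong N_\I(B)/B.
\end{equation}

Let $M$ be a non-trivial normal subgroup of a torsion-free lattice $\D$. Every non-trivial element of $M$ is loxodromic. The attracting fixed points of these elements form a non-empty $\D$-invariant subset of $\partial\HH^n$, and so they are dense. Hence $M$ is not virtually cyclic, and it preserves no non-empty proper totally geodesic subspace. It follows that $M$ normalizes no non-trivial finite subgroup of $\I$, since it would preserve the fixed set of such a subgroup.

Let $F$ be a free group with a given basis, and let $\Om$ be a right $F$-set. The {\em Schreier graph} of $\Om$ has an edge from $x$ to $xy$, labelled $y$, for each $x\in\Om$ and each basis element $y$. Let $\Aut_F(\Om)$ be the group of permutations of $\Om$ that commute with $F$. If $\Om$ is transitive and $F_x$ is a point stabilizer, then
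\begin{equation}\label{E2}
\Aut_F(\Om)\cong N_F(F_x)/F_x.
\end{equation}
We write $F_2$ for the free group of rank two. Finite groups are counted as virtually cyclic.

\begin{prop}\label{P-ex}
Closed hyperbolic $3$-manifolds have virtually compact special fundamental groups {\rm(\cite{Ag})}. So do closed arithmetic hyperbolic manifolds of simplest type {\rm(\cite{BHW,HW2})}, and these exist in every dimension $n\ge2$.
\end{prop}

Haglund and Wise~\cite[Sections~6 and~7]{HW} showed that if the fundamental group of a compact special cube complex is word hyperbolic, then each quasiconvex subgroup is a retract of a subgroup of finite index. In a word hyperbolic group, every subgroup that is not virtually cyclic contains a quasiconvex copy of $F_2$. This gives the following.

\begin{prop}\label{P-ret}
Let $H$ be word hyperbolic and virtually compact special, and let $J\le H$ be a subgroup that is not virtually cyclic. Then there are a subgroup $H'$ of finite index in $H$ and a homomorphism $H'\to F_2$ which maps $J\cap H'$ onto $F_2$.
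\end{prop}

We say that elements $b_1,\dots,b_s$ of infinite order in a group $H$ form a {\em malnormal family} if, for $h\in H$, the relation $h\sg{b_i}h^{-1}\cap\sg{b_j}\ne1$ implies that $i=j$ and $h\in\sg{b_i}$. The next result goes back to Olshanskii~\cite{Ol}; see~\cite[Lemma~5.6]{Hu}.

\begin{prop}\label{P-mal}
Let $H$ be a word hyperbolic group. Let $J\le H$ be a subgroup that is not virtually cyclic and normalizes no non-trivial finite subgroup of $H$. Then, for every $s$, the group $J$ contains $s$ elements which form a malnormal family in $H$.
\end{prop}

We also need a consequence of two theorems on Dehn filling.

\begin{prop}\label{P-fill}
Let $H$ be a torsion-free, word hyperbolic, virtually compact special group, and let $b_1,\dots,b_t,b,b'$ be a malnormal family in $H$. Then there is an integer $e\ge1$ such that the quotient $\overline H$ of $H$ by the normal closure of $b_1^e,\dots,b_t^e$ has the following properties.
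\begin{enumerate}[\rm(i)]
\item $\overline H$ is word hyperbolic and virtually compact special.
\item The image of $b$ has infinite order, and $\overline H$ is not virtually cyclic.
\end{enumerate}
\end{prop}

Part~(i) holds for all multiples $e$ of a suitable integer, by Wise's malnormal special quotient theorem~\cite{W,AGM}. For~(ii), note that $H$ is hyperbolic relative to the cyclic subgroups generated by the members of the family~\cite[Theorem~7.11]{Bo}. Apply~\cite[Theorem~1.1]{Os}, with trivial filling kernels in $\sg b$ and $\sg{b'}$. For all large $e$, these two groups embed in $\overline H$ as distinct peripheral subgroups. They are therefore infinite and intersect trivially, which gives~(ii).

\begin{prop}\label{P-Hall}
{\rm(M.~Hall~\cite{Ha})} Every non-trivial element of a finitely generated free group belongs to a basis of some subgroup of finite index.
\end{prop}

\begin{prop}\label{P-Ge}
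{\rm(\cite{Ge})} For each $n$ there is a constant $\kappa_n$ such that every lattice $\G$ of orientation-preserving isometries of $\HH^n$, with or without torsion, can be generated by at most $\kappa_n\vol(\G\backslash\HH^n)$ elements.
\end{prop}

\section{Schreier graphs with few short cycles}

In this section we construct the graphs on which our covers are modelled. The point of the lemma is that $q$ does not depend on $G$.

\begin{lem}\label{L-graph}
Let $F$ be a free group with basis $u,y_1,\dots,y_r$, where $r\ge1$. Let $Z$ be a finite subset of $F$ none of whose elements is conjugate into $\sg u$. Then there is a positive integer $q$ with the following property. Let $I$ be $\Z$ or $\Z_m$ with $m\ge1$, and let $G$ be a group generated by a family $(s_i)_{i\in I}$. Then there is a transitive $F$-set $\Om$ such that
\begin{enumerate}[\rm(i)]
\item $u$ has a fixed point in $\Om$, but no element of $Z$ has one;
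\item $\Aut_F(\Om)\cong G$;
\item $|\Om|=(qm+1)|G|$ if $G$ is finite and $I=\Z_m$.
\end{enumerate}
\end{lem}

\begin{proof}
After conjugation we may assume that the elements of $Z$ are cyclically reduced. Let $L\ge1$ be an upper bound for their lengths, and put $K=L+1$. Since $F$ is residually finite, it has a finite quotient $Q$ such that
\begin{equation}\label{E3}
\text{no non-trivial element of length at most $(r+1)K$ is trivial in $Q$.}
\end{equation}
Put $q=|Q|$. We use the same notation for words and for their images in $Q$. For $1\le j\le r$, let $e_j$ be the edge from $u^{jK}$ to $u^{jK}y_j$ in the Schreier graph of $Q$.

Let $\Om_0=G\times I\times Q$. For a basis element $y$, set $(g,i,x)y=(g,i,xy)$, with the two exceptions
$$
(g,i,1)u=(g,i+1,u),\qquad (g,i,1)y_1=(s_ig,i,y_1).
$$
This makes $\Om_0$ an $F$-set, and the projection onto $Q$ commutes with $F$. One of the two exceptional edges of $Q$ lies on a cycle of $u$-edges, and the other on a cycle of $y_1$-edges. So the graph of $Q$ stays connected when both are deleted. Hence each sheet $\{g\}\times\{i\}\times Q$ lies in a single orbit. The exceptional edges join the sheet $(g,i)$ to the sheets $(g,i+1)$ and $(s_ig,i)$. As the $s_i$ generate $G$, the set $\Om_0$ is transitive.

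We obtain $\Om$ from $\Om_0$ by adding a point $*_g$ for each $g\in G$. We set $*_g\,u=*_g$, and we insert $*_g$ into the copy of each edge $e_j$ in the sheet $(g,0)$:
$$
(g,0,u^{jK})y_j=*_g,\qquad *_g\,y_j=(g,0,u^{jK}y_j)\qquad(1\le j\le r).
$$
The action is otherwise unchanged. Then $\Om$ is a transitive $F$-set, $u$ has a fixed point, and (iii) holds.

Suppose that some $z\in Z$ has a fixed point. Then $z$ labels a closed path in $\Om$. If this path avoids all the points $*_g$, then it is a path in $\Om_0$. So $z$ is trivial in $Q$, contrary to~\eqref{E3}. Hence it passes through some $*_g$. Since $z$ is not a power of $u$, we may permute its letters cyclically so that the path starts at $*_g$ and its first letter is $y_j^{\pm1}$ for some $j$.

Let $v$ be the initial subword read until the path next reaches a point $*_h$. This word is reduced, its length is between $2$ and $L$, and its last letter is $y_k^{\pm1}$ for some $k$. On undoing the insertions and projecting to $Q$, we see that $v$ labels a path in $Q$ whose first edge is $e_j$ and whose last edge is $e_k$, each traversed in one of its two directions.

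If $j=k$, this path repeats a vertex. Then a non-empty subword of $v$ is trivial in $Q$, contrary to~\eqref{E3}. If $j\ne k$, the path passes through both $u^{jK}$ and $u^{kK}$. Then $u^{(k-j)K}=w$ in $Q$ for some word $w$ of length at most $L<K$. The element $u^{(k-j)K}w^{-1}$ is non-trivial in $F$ and has length at most $rK$, again contrary to~\eqref{E3}. This proves~(i).

For $h\in G$, let $R(h)$ send $(g,i,x)$ to $(gh,i,x)$ and $*_g$ to $*_{gh}$. These maps form a subgroup $R(G)\cong G$ of $\Aut_F(\Om)$. The points $*_g$ are the only vertices with a loop labelled $u$. Hence every element of $\Aut_F(\Om)$ permutes them, and $R(G)$ is transitive on them. An element of $\Aut_F(\Om)$ that fixes a vertex fixes all its neighbours, so by connectedness it is the identity. Therefore $\Aut_F(\Om)=R(G)$, which proves~(ii).
\end{proof}

\section{Proofs of Theorems~\ref{T1} and~\ref{T2}}

We need four lemmas on lattices. The first will reduce the possible isometries of our covers to finitely many cases, whether or not the lattice is arithmetic.

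\begin{lem}\label{L-fin}
Let $M$ be a non-trivial normal subgroup of a torsion-free lattice $\D$, and let $E=\{g\in\I: gMg^{-1}\le\D\}$. Then $E$ is a finite union of cosets $\D g$. In particular, $\D$ has finite index in $N_\I(M)$. Moreover, if $g\in\I$ and $gMg^{-1}\le M$, then $g\in N_\I(M)$.
\end{lem}

\begin{proof}
Choose a set $W$ of $n+1$ non-trivial elements of $M$ whose attracting fixed points are represented, in the hyperboloid model, by linearly independent null vectors $v_0,\dots,v_n$. An isometry that centralizes $W$ multiplies each $v_i$ by a positive scalar $\lambda_i$. No two of the $v_i$ are orthogonal, so $\lambda_i\lambda_j=1$ for all $i\ne j$. Since $n+1\ge3$, every $\lambda_i$ equals $1$. Thus $W$ has trivial centralizer in $\I$.

Write $\I=\D C$ with $C$ compact. For $g\in E\cap C$ and $w\in W$, the element $gwg^{-1}$ lies in the finite set $\D\cap CwC^{-1}$. Also, $g$ is determined by the map $w\mapsto gwg^{-1}$ on $W$. So $E\cap C$ is finite, and $E=\D(E\cap C)$. The second assertion follows because $N_\I(M)\subseteq E$.

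If $gMg^{-1}\le M$, then all positive powers of $g$ lie in $E$. Two of them lie in the same coset of $\D$, so $g^k\in\D$ for some $k\ge1$. Then $M=g^kMg^{-k}\le gMg^{-1}\le M$.
\end{proof}

The next lemma removes the symmetries that come from one given larger lattice.

\begin{lem}\label{L-break}
Let $\La\le\G$ be lattices, with $\La$ torsion-free and virtually compact special, and let $M$ be a non-trivial normal subgroup of $\La$. Then $\La$ has a subgroup $\D$ of finite index such that $N_\G(M\cap\D)=\D$.
\end{lem}

\begin{proof}
Let $\La_0\le\La$ be a normal subgroup of finite index in $\G$. By Proposition~\ref{P-mal} and the remarks after~\eqref{E1}, the group $M\cap\La_0$ contains elements $b,b'$ which form a malnormal family in $\G$. Let $\gamma_1,\dots,\gamma_t$ represent the non-trivial cosets of $\La_0$ in $\G$, and put $b_i=\gamma_ib\gamma_i^{-1}$. Since $\sg b\le\La_0$, the elements $b_1,\dots,b_t,b,b'$ form a malnormal family in $\La_0$.

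Take $e$ from Proposition~\ref{P-fill}. Let $R$ be the normal closure of $b_1^e,\dots,b_t^e$ in $\La_0$, and let $J$ be the normal closure of $b^e$ in $\La_0$. Then
\begin{equation}\label{E4}
J\le M,\qquad\text{and}\qquad \gamma J\gamma^{-1}\le R\quad\text{for all }\gamma\in\G\setminus\La_0.
\end{equation}
The group $\La_0/R$ is word hyperbolic and not virtually cyclic, and $JR/R$ is an infinite normal subgroup of it. Hence $JR/R$ is not virtually cyclic. By Proposition~\ref{P-ret}, there are a subgroup $\La_1$ of finite index in $\La_0$, containing $R$, and a homomorphism $\rho:\La_1\to F_2$ such that $\rho(R)=1$ and $\rho(J\cap\La_1)=F_2$.

Let $\D_0\le\La_1$ be a normal subgroup of finite index in $\G$. Then $\rho(J\cap\D_0)$ has finite index in $F_2$. Choose $\ell\ge5$ larger than this index, and an epimorphism from $F_2$ onto the alternating group $A_\ell$. Composing it with $\rho$ gives a homomorphism $\theta:\D_0\to A_\ell$. Every proper subgroup of $A_\ell$ has index at least $\ell$, so
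\begin{equation}\label{E5}
\theta(J\cap\D_0)=A_\ell,\qquad\theta(R\cap\D_0)=1.
\end{equation}
Put $U=\theta^{-1}(A_{\ell-1})$ and $\D=N_\G(U)$. Then $\D$ has finite index in $\G$. Since $A_{\ell-1}$ is self-normalizing in $A_\ell$, we have $\D\cap\D_0=U$.

We first show that $\D\le\La_0$. Suppose that $\gamma\in\D\setminus\La_0$. By \eqref{E4} and~\eqref{E5},
$$
\gamma(J\cap\D_0)\gamma^{-1}\le R\cap\D_0\le U.
$$
As $\gamma$ normalizes $U$, this gives $J\cap\D_0\le U$, contrary to~\eqref{E5}. So $\D\le\La_0\le\La$, and in particular $\D$ normalizes $M\cap\D$.

Again by \eqref{E4} and~\eqref{E5}, we have $\theta(M\cap U)=A_{\ell-1}$. Since $U$ normalizes $M\cap U$, it follows that $N_{\D_0}(M\cap U)=U$. Now let $g\in\G$ normalize $M\cap\D$. It also normalizes $\D_0$, and so it normalizes $M\cap\D\cap\D_0=M\cap U$. Hence it normalizes $N_{\D_0}(M\cap U)=U$, that is, $g\in\D$.
\end{proof}

An isometry that centralizes a free quotient acts on every cover obtained from that quotient. The third lemma finds a free quotient for which there is no such extra isometry.

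\begin{lem}\label{L-cent}
Let $\La$ be a torsion-free, virtually compact special lattice. Then there are an orientation-preserving subgroup $\D_1$ of finite index in $\La$ and a non-trivial normal subgroup $M_1$ of $\D_1$ such that
\begin{enumerate}[\rm(i)]
\item $\D_1/M_1$ is a non-abelian free group;
\item no non-trivial element of $N_\I(M_1)/M_1$ centralizes a subgroup of finite index in $\D_1/M_1$.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition~\ref{P-ret}, after passing to a subgroup of finite index we may assume that $\La$ preserves orientation and has an epimorphism $\varphi:\La\to F_2$. Its kernel $M$ is non-trivial, because the fundamental group of a closed aspherical $n$-manifold is not free. Let $\alpha:\La\to\Z$ be an epimorphism that factors through $\varphi$. Regard $\alpha$ as a class in $H^1(\La\backslash\HH^n,\mathbb R)$, and let $\omega\ne0$ be the lift to $\HH^n$ of its harmonic representative. Put
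$$
\G=\{g\in\I: g^*\omega=\omega\}.
$$

This is a closed subgroup of $\I$ containing $\La$. Its Lie algebra is normalized by $\La$, so by the Borel density theorem it is an ideal of the simple Lie algebra $\mathfrak{so}(n,1)$. It is not the whole algebra, because $\mathrm{SO}(n)$ fixes no non-zero covector. Hence $\G$ is discrete, and so it is a lattice.

By Lemma~\ref{L-break}, there is a subgroup $\D_1$ of finite index in $\La$ such that $M_1=M\cap\D_1$ satisfies $N_\G(M_1)=\D_1$. Then $M_1\ne1$, and $\D_1/M_1\cong\varphi(\D_1)$ has finite index in $F_2$. This gives~(i).

Suppose that $g\in N_\I(M_1)$ centralizes a subgroup $\D_2/M_1$ of finite index in $\D_1/M_1$. Then $g$ normalizes $\D_2$, and $\alpha(gwg^{-1})=\alpha(w)$ for all $w\in\D_2$. So $g$ induces an isometry of the closed manifold $\D_2\backslash\HH^n$ which fixes the cohomology class of $\omega$. Harmonic representatives are unique, so $g^*\omega=\omega$. Hence $g\in N_\G(M_1)=\D_1$. In a non-abelian free group, a subgroup of finite index has trivial centralizer. So $g\in M_1$, which proves~(ii).
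\end{proof}

The last lemma provides the finite list of cycle tests.

\begin{lem}\label{L-test}
Let $\La$ be a torsion-free, virtually compact special lattice. Then there are an orientation-preserving subgroup $\D$ of finite index in $\La$, an epimorphism $\varphi$ from $\D$ onto a free group $F$ with basis $u,y_1,\dots,y_r$, where $r\ge1$, and a finite set $Z\subset F$, such that the following hold for $P=\varphi^{-1}(\sg u)$.
\begin{enumerate}[\rm(i)]
\item No element of $Z$ is conjugate in $F$ into $\sg u$.
\item If $g\in\I\setminus\D$ and $gPg^{-1}\le\D$, then $\varphi(gPg^{-1})$ contains an $F$-conjugate of an element of $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\D_1$ and $M_1$ from Lemma~\ref{L-cent}. Put $\G_1=N_\I(M_1)$, and use bars for images in $\G_1/M_1$. By Lemma~\ref{L-fin}, the set $E=\{g\in\I:gM_1g^{-1}\le\D_1\}$ can be written as
$$
E=\G_1\cup\D_1g_1\cup\dots\cup\D_1g_s,
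$$
where $g_iM_1g_i^{-1}\nleq M_1$ for every $i$. Choose a non-trivial element $w_i$ in the image of $g_iM_1g_i^{-1}$ in $\overline\D_1$.

The group $\overline\G_1$ is finitely generated and virtually free, so it is word hyperbolic. If $\overline\D_1$ normalizes a finite subgroup of $\overline\G_1$, then a subgroup of finite index in $\overline\D_1$ centralizes it. By Lemma~\ref{L-cent}(ii), that finite subgroup is trivial. So Proposition~\ref{P-mal} gives elements $u_1,\dots,u_{s+1}\in\overline\D_1$ which form a malnormal family in $\overline\G_1$. Each $w_i$ is conjugate into at most one of the groups $\sg{u_j}$. Hence we can choose $u$ among the $u_j$ so that no $w_i$ is conjugate into $\sg u$.

By Proposition~\ref{P-Hall}, the element $u$ belongs to a basis of a subgroup $F$ of finite index in $\overline\D_1$. The rank of $F$ is at least two. Let $\D$ be the preimage of $F$ in $\D_1$, and let $\varphi:\D\to F$ be the quotient map. Note that $M_1\le P$.

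\medskip
\noindent{\bf Claim:} If $g\in\I\setminus\D$ and $gPg^{-1}\le\D$, then $\varphi(gPg^{-1})$ contains an element that is not conjugate in $F$ into $\sg u$.

\medskip
We have $g\in E$. If $g=\delta g_i$ with $\delta\in\D_1$, then $\varphi(gM_1g^{-1})$ contains $\bar\delta w_i\bar\delta^{-1}$, which has the required property. Otherwise $g\in\G_1$, and $\varphi(gPg^{-1})$ contains $\bar gu\bar g^{-1}$. Suppose that $x\bar gu\bar g^{-1}x^{-1}\in\sg u$ for some $x\in F$. Then $x\bar g\in\sg u$ by malnormality, and so $g\in\D$. This contradiction proves the claim.

\medskip
The elements $g$ in the claim form a union of cosets $\D g$ contained in $E$, and so there are finitely many such cosets. Replacing $g$ by another element of $\D g$ replaces $\varphi(gPg^{-1})$ by an $F$-conjugate. Choose one element given by the claim for each coset, and let $Z$ be the set of chosen elements. Then (i) and~(ii) hold.
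\end{proof}

We can now prove the two theorems.

\begin{proof}[\bf Proof of Theorem~\ref{T2}:]
Write $Y=\La\backslash\HH^n$. Take $\D$, $\varphi$, $F$, $u$, $Z$ and $P$ from Lemma~\ref{L-test}, put $a=|\La:\D|$, and take $q$ from Lemma~\ref{L-graph}. All of these are chosen independently of $G$.

In case~(i) let $I=\Z_m$, and in case~(ii) let $I=\Z$. In both cases $G$ has a generating family indexed by $I$, with repetitions allowed. Let $\Om$ be the $F$-set given by Lemma~\ref{L-graph}, and let $x\in\Om$ be a fixed point of $u$. Put
$$
B=\varphi^{-1}(F_x),\qquad X=B\backslash\HH^n.
$$
Then $P\le B\le\D$. So $X$ is an orientable cover of $Y$, and in case~(i) its degree is $a|\Om|=a(qm+1)|G|$.

Let $g\in N_\I(B)$. Then $gPg^{-1}\le B\le\D$, so every element of $\varphi(gPg^{-1})$ fixes $x$. By Lemma~\ref{L-graph}(i), no conjugate of an element of $Z$ has a fixed point in $\Om$. Hence $g\in\D$, by Lemma~\ref{L-test}(ii). Now \eqref{E1}, \eqref{E2} and Lemma~\ref{L-graph}(ii) give
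$$
\Isom(X)\cong N_\D(B)/B\cong N_F(F_x)/F_x\cong\Aut_F(\Om)\cong G.
$$
Since $\D$ is torsion-free and preserves orientation, $\Isom(X)$ acts freely and preserves orientation.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T1}:]
By Proposition~\ref{P-ex}, there is a closed arithmetic hyperbolic $n$-manifold $Y$ to which Theorem~\ref{T2} applies. Taking $m=d(G)$, we obtain an orientable arithmetic manifold $X$ with $\Isom(X)\cong G$ and
$$
\vol(X)\le a(q+1)\vol(Y)\,|G|\,d(G).
$$
This is the upper bound.

For the lower bound, let $X=B\backslash\HH^n$ be any closed hyperbolic manifold with $\Isom(X)\cong G$. By~\eqref{E1}, the group $\G=N_\I(B)$ is a lattice of covolume $\vol(X)/|G|$ which maps onto $G$. Its orientation-preserving subgroup has index at most two. By Proposition~\ref{P-Ge}, that subgroup is generated by $k$ elements for some $k$ with $1\le k\le2\kappa_n\vol(X)/|G|$. Therefore
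$$
d(G)\le k+1\le2k\le4\kappa_n\vol(X)/|G|,
$$
and we may take $c_n=1/(4\kappa_n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} I.~Agol, The virtual Haken conjecture (with an appendix by I.~Agol, D.~Groves and J.~Manning), Doc. Math. 18 (2013), 1045--1087.

\bibitem{AGM} I.~Agol, D.~Groves, J.~F.~Manning, An alternate proof of Wise's malnormal special quotient theorem, Forum Math. Pi 4 (2016), e1.

\bibitem{Al} D.~Allcock, Hyperbolic surfaces with prescribed infinite symmetry groups, Proc. Amer. Math. Soc. 134 (2006), 3057--3059.

\bibitem{BL} M.~Belolipetsky, A.~Lubotzky, Finite groups and hyperbolic manifolds, Invent. Math. 162 (2005), 459--472.

\bibitem{BHW} N.~Bergeron, F.~Haglund, D.~T.~Wise, Hyperplane sections in arithmetic hyperbolic manifolds, J. London Math. Soc. 83 (2011), 431--448.

\bibitem{Bo} B.~H.~Bowditch, Relatively hyperbolic groups, Internat. J. Algebra Comput. 22 (2012), 1250016.

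\bibitem{FKWY} Y.-Q.~Feng, I.~Kov\'acs, J.~Wang, D.-W.~Yang, Existence of non-Cayley Haar graphs, European J. Combin. 89 (2020), 103146.

\bibitem{FM} R.~Frigerio, B.~Martelli, Countable groups are mapping class groups of hyperbolic $3$-manifolds, Math. Res. Lett. 13 (2006), 897--910.

\bibitem{Ge} T.~Gelander, Volume versus rank of lattices, J. Reine Angew. Math. 661 (2011), 237--248.

\bibitem{GL} T.~Gelander, A.~Levit, Counting commensurability classes of hyperbolic manifolds, Geom. Funct. Anal. 24 (2014), 1431--1447.

\bibitem{Gr} L.~Greenberg, Maximal groups and signatures, in: Discontinuous Groups and Riemann Surfaces, Ann. of Math. Stud. 79, Princeton Univ. Press, 1974, 207--226.

\bibitem{HW} F.~Haglund, D.~T.~Wise, Special cube complexes, Geom. Funct. Anal. 17 (2008), 1551--1620.

\bibitem{HW2} F.~Haglund, D.~T.~Wise, A combination theorem for special cube complexes, Ann. of Math. 176 (2012), 1427--1482.

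\bibitem{Ha} M.~Hall, Jr., Coset representations in free groups, Trans. Amer. Math. Soc. 67 (1949), 421--432.

\bibitem{Hu} M.~Hull, Small cancellation in acylindrically hyperbolic groups, Groups Geom. Dyn. 10 (2016), 1077--1119.

\bibitem{KM} T.~Koberda, M.~Mj, Commensurators of thin normal subgroups and abelian quotients, Algebr. Geom. Topol. 24 (2024).

\bibitem{Ko} S.~Kojima, Isometry transformations of hyperbolic $3$-manifolds, Topology Appl. 29 (1988), 297--307.

\bibitem{KS} A.~Kolpakov, L.~Slavich, Symmetries of hyperbolic $4$-manifolds, Int. Math. Res. Not. 2016, 2677--2716.

\bibitem{LR} D.~D.~Long, A.~W.~Reid, On asymmetric hyperbolic manifolds, Math. Proc. Cambridge Philos. Soc. 138 (2005), 301--306.

\bibitem{Ol} A.~Yu.~Olshanskii, On residualing homomorphisms and $G$-subgroups of hyperbolic groups, Internat. J. Algebra Comput. 3 (1993), 365--409.

\bibitem{Os} D.~V.~Osin, Peripheral fillings of relatively hyperbolic groups, Invent. Math. 167 (2007), 295--326.

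\bibitem{W} D.~T.~Wise, The Structure of Groups with a Quasiconvex Hierarchy, Ann. of Math. Stud. 209, Princeton Univ. Press, 2021.

\end{thebibliography}
\end{document}
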